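\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dm}{\operatorname{div}_m}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The small Deborah number limit]{Convergence of weak solutions of the Doi--Onsager system to the Ericksen--Leslie system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the small Deborah number limit of the Doi--Onsager kinetic model, coupled to the fluid, for weak solutions. Such solutions exist globally for all data of finite energy. In dimension two, every family with bounded energy has a subsequence converging, for all time, to a weak solution of the Ericksen--Leslie system with the full Leslie stress. In dimension three, the solutions converge to a smooth Ericksen--Leslie solution up to its maximal existence time, provided only that the data converge in energy. No Hilbert expansion is used.
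\end{abstract}
\maketitle

\section{Introduction}

In the molecular theory of Onsager \cite{On} and Doi \cite{Doi}, a nematic liquid crystal is described by the distribution of the orientations of its molecules. Deriving the Ericksen--Leslie equations from this theory is the counterpart, for liquid crystals, of the hydrodynamic limit of the Boltzmann equation.

Let $\T$ be a flat torus of dimension $d\in\{2,3\}$. Let $v$ be the velocity and $f(x,\cdot,t)$ the probability density of the orientation $m\in S^2$. For $d=2$ the flow is planar, while $m$ still ranges over $S^2$. We write $(\na v)_{ij}=\p_jv^i=A_{ij}+\Omega_{ij}$, with $A$ symmetric and $\Omega$ skew, and
\[
\av\psi=\int_{S^2}\psi f\,dm,\qquad Q=Q[f]=\av{m\otimes m-\tfrac13I},\qquad X_B=Bm-(m\cdot Bm)m .
\]
With normalized constants, the Doi--Onsager system reads (cf. \cite{EZ,WZZ1})
\begin{align}
&\p_tf+v\cdot\na f+\dm(fX_{\na v})=\dm(fw),\label{DO1}\\
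&\p_tv+v\cdot\na v+\na p=\nu\Delta v+\na\cdot\big(\lambda\av{(m\cdot Am)m\otimes m}+\av{w\otimes m}\big)+\frac\alpha\e Q:\na K,\label{DO2}\\
&\na\cdot v=0,\label{DO3}
\end{align}
where $\e>0$ is the Deborah number and
\begin{equation}\label{w}
fw=\frac1\e\big(\na_mf-\alpha f\na_m(m\cdot Km)\big),\qquad K=g_\e*Q,\qquad g_\e(x)=\e^{-d/2}g(x/\sqrt\e).
\end{equation}
We assume that $\nu>0$, $\lambda\ge0$ and $\alpha>15/2$. The kernel $g\ge0$ is any radial Schwartz function with $\int g=1$, for instance a Gaussian. We define $b>0$ by $\int z_iz_jg\,dz=2b\delta_{ij}$, and set $L_\e Q=(Q-g_\e*Q)/\e$.

The Maier--Saupe free energy $F(f)=\int f\ln f\,dm-\frac\alpha2|Q[f]|^2$ attains its minimum $F_0$ at the densities
\[
h_u=\mathrm{const}\cdot e^{\alpha s(m\cdot u)^2},\qquad Q[h_u]=s(u\otimes u-\tfrac13I),\qquad u\in S^2,
\]
where $s=s(\alpha)\in(0,1)$. The energy and the dissipation of \eqref{DO1}--\eqref{DO3} are
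\begin{align*}
E_\e&=\int_\T\Big(\frac{|v|^2}2+\frac{F(f)-F_0}\e+\frac\alpha2Q:L_\e Q\Big)dx,\\
\mathcal D_\e&=\int_\T\big(\nu|\na v|^2+\lambda\av{(m\cdot Am)^2}+\av{|w|^2}\big)dx .
\end{align*}

As $\e\to0$, one expects $f\to h_u$, where $(v,u)$ solves the Ericksen--Leslie system
\begin{align}
&\p_tv+v\cdot\na v+\na p=\na\cdot(\sigma^L-k\na u\odot\na u),\qquad\na\cdot v=0,\label{EL1}\\
&u\times(\gamma_1N+\gamma_2Au-k\Delta u)=0.\label{EL2}
\end{align}
Here $(\na u\odot\na u)_{ij}=\p_iu\cdot\p_ju$, $N=\p_tu+v\cdot\na u-\Omega u$, and
\[
\sigma^L=\alpha_1(u\cdot Au)u\otimes u+\alpha_2N\otimes u+\alpha_3u\otimes N+\alpha_4A+\alpha_5Au\otimes u+\alpha_6u\otimes Au .
\]
The coefficients are determined by the molecular model. For $a\perp u$, let $h_{u,a}=2\alpha s(m\cdot u)(m\cdot a)h_u$ be the derivative of $h_u$ in the direction $a$, and let $\psi_a$ solve $-\dm(h_u\na_m\psi_a)=h_{u,a}$. Let $s_4$ be the $h_u$-average of the fourth Legendre polynomial of $m\cdot u$. Then
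\begin{equation}\label{coef}
\begin{gathered}
k=2\alpha bs^2,\qquad\gamma_1=\int|\na_m\psi_a|^2h_u\,dm\quad(|a|=1),\qquad\gamma_2=-s,\\
\alpha_3-\alpha_2=\gamma_1,\qquad\alpha_2+\alpha_3=\alpha_6-\alpha_5=\gamma_2,\\
\alpha_1=(\lambda-1)s_4,\qquad\alpha_5+\alpha_6=s+\tfrac47(\lambda-1)(s-s_4),\\
\alpha_4=2\nu+\tfrac{1-s}3+2(\lambda-1)\big(\tfrac1{15}-\tfrac{2s}{21}+\tfrac{s_4}{35}\big).
\end{gathered}
\end{equation}
The corresponding energy and dissipation are $E=\frac12\int_\T(|v|^2+k|\na u|^2)\,dx$ and
\[
\mathcal D=\int_\T\big(\alpha_1(u\cdot Au)^2+\alpha_4|A|^2+(\alpha_5+\alpha_6)|Au|^2+2\gamma_2N\cdot Au+\gamma_1|N|^2\big)dx .
\]

This limit was derived formally by Kuzuu--Doi \cite{KD} for homogeneous flows and by E--Zhang \cite{EZ} in general; see also Degond--Frouvelle--Liu \cite{DFL}. Wang--Zhang--Zhang \cite{WZZ1} gave a rigorous proof by a Hilbert expansion. Their theorem starts from a smooth solution of \eqref{EL1}--\eqref{EL2}, and it requires the kinetic data to match the expansion up to a remainder of order $\e^3$. For rough data, Liu--Wang \cite{LiW2} treated the equation without the fluid and obtained the harmonic map heat flow. The static problem is studied in \cite{LiW1,CT}. To our knowledge, the limit of the coupled system has remained open for weak solutions, and nothing has been proved past the first singular time in either dimension.

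\begin{defn}\label{d1}
A pair $(f,v)$ is a weak solution of \eqref{DO1}--\eqref{DO3} if $f\ge0$, $\int f\,dm=1$ a.e., $\na_mf\in L^1_{loc}$, $v\in L^\infty_tL^2_x\cap L^2_{t,loc}H^1_x$, the equations and the initial conditions hold in the sense of distributions, and
\begin{equation}\label{EI}
E_\e(t)+\int_0^t\mathcal D_\e\,d\tau\le E_\e(0)\quad\text{for a.e. }t>0 .
\end{equation}
Momentum equations are always tested with divergence-free fields.
\end{defn}

We begin with the existence of these solutions.

\begin{theorem}\label{T1}
Let $d\in\{2,3\}$ and $\e>0$. Suppose that $f_0\ge0$, $\int f_0\,dm=1$ a.e., $\na\cdot v_0=0$ and $E_\e(0)<\infty$. Then \eqref{DO1}--\eqref{DO3} has a global weak solution with data $(f_0,v_0)$.
\end{theorem}

Since $h_u=h_{-u}$, the limit is a line field, which we represent by $P=u\otimes u$. We put $h_P=h_u$, $\dot P=\p_tP+v\cdot\na P$ and $\mathring P=\dot P-[\Omega,P]=N\otimes u+u\otimes N$. Then $\na u\odot\na u=\frac12\na P\odot\na P$ and $N\otimes u=\mathring PP$. Thus $\sigma^L$, $E$ and $\mathcal D$ depend only on $(v,P)$, and \eqref{EL2} becomes
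\begin{equation}\label{EL3}
[P,\gamma_1\mathring P+\gamma_2A]=k\,\p_i[P,\p_iP].
\end{equation}

\begin{defn}\label{d2}
A pair $(v,P)$ is a weak solution of the Ericksen--Leslie system if $v\in L^\infty_tL^2_x\cap L^2_{t,loc}H^1_x$, $P\in L^\infty_tH^1_x$ takes values in $\{u\otimes u:u\in S^2\}$, $\dot P\in L^2_{loc}$, and \eqref{EL1} and \eqref{EL3} hold in the sense of distributions.
\end{defn}

In dimension two we obtain the limit for all time and for arbitrary data of bounded energy.

\begin{theorem}\label{T2}
Let $d=2$, and let $(f^\e,v^\e)$ be weak solutions of \eqref{DO1}--\eqref{DO3} with $\sup_\e E_\e(0)<\infty$. Along a subsequence $\e\to0$, for every $T<\infty$,
\begin{equation}\label{conv}
v^\e\to v\ \text{ in }L^2(\T\times(0,T)),\qquad f^\e\to h_P\ \text{ in }L^\infty(0,T;L^1(\T\times S^2)),
\end{equation}
where $(v,P)$ is a global weak solution of the Ericksen--Leslie system with the coefficients \eqref{coef}. Its data are the weak limits of the kinetic data, and $E(t)+\int_0^t\mathcal D\,d\tau\le\lim E_\e(0)$ for a.e. $t$.
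\end{theorem}

In dimension three we reach the maximal existence time of the limit. For the local existence of smooth solutions, see \cite{WZZ2}.

\begin{theorem}\label{T3}
Let $d\in\{2,3\}$. Let $(\tilde v,\tilde P)$ be a smooth solution of the Ericksen--Leslie system with the coefficients \eqref{coef} on $[0,T^*)$. Denote its energy by $\tilde E$, and put $\tilde Q=s(\tilde P-\frac13I)$. Let $(f^\e,v^\e)$ be weak solutions of \eqref{DO1}--\eqref{DO3} such that
\begin{equation}\label{data}
v^\e_0\rightharpoonup\tilde v(0)\ \text{ and }\ Q[f^\e_0]\to\tilde Q(0)\ \text{ in }L^2,\qquad E_\e(0)\to\tilde E(0).
\end{equation}
Then \eqref{conv} holds with limit $(\tilde v,\tilde P)$ for the whole family and every $T<T^*$. Moreover,
\[
v^\e\to\tilde v\ \text{ in }L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad K^\e\to\tilde Q\ \text{ in }L^\infty(0,T;H^1).
\]
\end{theorem}

Condition \eqref{data} holds for the local equilibrium $f_0^\e=h_{\tilde P(0)}$, $v_0^\e=\tilde v(0)$, without correctors, and it allows rough perturbations. Unlike \cite{WZZ1}, we obtain no rate. For $d=3$ and $t\ge T^*$ we prove only that the limit solves the system up to a stress controlled by the energy defect (Proposition \ref{P}).

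Our starting point is the study of the Ginzburg--Landau approximation by Feng--Hong--Mei \cite{FHM}, which builds on \cite{HLX}. Their key observation is that, near the constraint manifold, the singular term can be recovered from the equation itself. It can then be estimated together with the second derivatives wherever a scale-invariant local norm is small. We carry this over to the kinetic model. By \eqref{w}, $Q$ differs from a fixed function $\Phi(K)$ by $\e$ times a quantity controlled by the dissipation. Hence, on almost every time slice, $\Phi(K)$ solves a nonlocal Ginzburg--Landau equation with right-hand side in $L^2$. This bounds the body force in $L^1$ modulo a gradient. For $d=2$ it also gives a uniform $H^2$ estimate away from finitely many points. From \cite{FHM} we also take the comparison of the two energy laws, which turns weak convergence into strong convergence.

Several other steps have known models. The absorption in Lemma \ref{small} goes back to Struwe \cite{St}. The cancellation at concentration points follows Kortum \cite{Ko} and Du--Huang--Wang \cite{DHW}, who treated the Ginzburg--Landau approximation. The commutator form \eqref{EL3} is the device of Chen \cite{Ch}, and the computation of \eqref{coef} is a weak form of the one in \cite{KD,WZZ1}. Theorem \ref{T1} uses the propagation of compactness of Lions--Masmoudi \cite{LM}. Lemma \ref{WS} is a weak--strong uniqueness statement of the kind proved by Lasarzik \cite{La}.

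Section 2 contains the a priori estimates. Theorem \ref{T1} is proved in Section 3. In Section 4 we identify the limit and prove Theorems \ref{T2} and \ref{T3}.

\section{A priori estimates}

For a symmetric traceless matrix $K$, put
\[
Z(K)=\int_{S^2}e^{\alpha m\cdot Km}dm,\qquad M_K=\frac{e^{\alpha m\cdot Km}}{Z(K)},\qquad\Phi(K)=Q[M_K]=\frac1\alpha\na\ln Z(K).
\]
Let $\M=\{s(u\otimes u-\frac13I):u\in S^2\}$ and $\rho(K)=\dist(K,\M)$. We use the following known result \cite{FS,LZZ,WZZ1}.

\emph{For $\alpha>15/2$, the minimizers of $F$ among probability densities are exactly the $h_u$. The second variation of $F$ at $h_u$ is nonnegative, and it vanishes only in the directions $h_{u,a}$.}

\begin{lemma}\label{equil}
For every probability density $f$ on $S^2$,
\begin{gather}
F(f)-F_0\ge c\rho(Q[f])^2,\label{coer}\\
\int f\ln\frac f{h_u}\,dm=F(f)-F_0+\frac\alpha2|Q[f]-Q[h_u]|^2.\label{rel}
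\end{gather}
If $|K|,|K'|\le1$, $U=\Phi(K)$ and $U'=\Phi(K')$, then
\begin{equation}\label{mono}
(U-U'):\big((K-U)-(K'-U')\big)\ge-C\big(\rho(K)+\rho(K')+|K-K'|^2\big)|K-K'|^2.
\end{equation}
Moreover, $\rho(K)\le C|K-\Phi(K)|$ when $\rho(K)$ is sufficiently small.
\end{lemma}

\begin{proof}
The derivative $\Phi'$ is $\alpha$ times a covariance, so it is symmetric and positive definite. For $K\in\M$ we have $\Phi(K)=K$, and the second variation of $F$ in the direction $\p_BM_K$ equals $\alpha B:\Phi'(I-\Phi')B$. Hence $I-\Phi'(K)\ge0$, with kernel $T_K\M$. This gives the last assertion.

Let $\Psi(K)=\frac\alpha2|K|^2-\ln Z(K)$. Then
\[
\Psi(K)=F(M_K)+\tfrac\alpha2|K-\Phi(K)|^2\ge F_0,
\]
with equality exactly on $\M$, and $\Psi''=\alpha(I-\Phi')$. So $\Psi-F_0\ge c\rho^2$ on the unit ball. The inequality $\int f\ln(f/M_{Q[f]})\,dm\ge0$ says that $F(f)\ge\Psi(Q[f])$, which proves \eqref{coer}. Identity \eqref{rel} follows from $\Psi=F_0$ on $\M$.

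Let $J$ be the average of $\Phi'$ over the segment $[K',K]$. The left side of \eqref{mono} is $(K-K'):(J-J^2)(K-K')$, and $0\le J\le(1+C\max_{[K',K]}\rho)I$. Since $\M$ is a compact smooth manifold,
\[
\max_{[K',K]}\rho\le C\big(\rho(K)+\rho(K')+|K-K'|^2\big).
\]
This proves \eqref{mono}.
\end{proof}

The next lemma is the basic energy law. The extra diffusion will be used in Section 3.

\begin{lemma}\label{energy}
Add $\varrho\Delta f$, with $\varrho\ge0$, to the right side of \eqref{DO1}. Smooth solutions with $f>0$ and $\int f\,dm=1$ satisfy
\[
\frac d{dt}E_\e+\mathcal D_\e+\frac\varrho\e\int_\T\int_{S^2}\frac{|\na f|^2}f=-\frac{\varrho\alpha}\e\int_\T Q:\Delta K\le C_\e\varrho .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{DO1} by $\mu=\e^{-1}(\ln f-\alpha m\cdot Km)$, and note that $\na_m\mu=w$. The transport term contributes $-\frac\alpha\e\int(Q:\na K)\cdot v$ to the derivative of the free energy, and the drift contributes $\int\av{w\otimes m}:\na v$. Both cancel when we add \eqref{DO2} multiplied by $v$.
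\end{proof}

From now on $\delta=\sqrt\e$, $\|\cdot\|$ is the norm of $L^2(\T)$, and $\iint$ denotes integration over $(x,z)\in\T\times\R^d$. We set
\[
DG(x,z)=\frac{G(x)-G(x-\delta z)}\delta,\qquad\|G\|_\e^2=\int_\T G:L_\e G\,dx .
\]
Then $\int G':L_\e G=\frac12\iint g\,DG':DG$. The symbol $\ell_\e(\xi)=(1-\hat g(\delta\xi))/\e$ of $L_\e$ satisfies
\begin{equation}\label{symb}
c\min(|\xi|^2,\e^{-1})\le\ell_\e(\xi)\le\min(b|\xi|^2,2\e^{-1}),\qquad\ell_\e(\xi)\to b|\xi|^2 .
\end{equation}
The following facts are of the type studied in \cite{BBM}.

\begin{lemma}\label{nonlocal}
Let $\varpi(z)\ge0$ be bounded and rapidly decreasing. Then
\begin{equation}\label{nl}
\iint\varpi|DG|^2+\|\na(g_\e*G)\|^2+\e\|L_\e G\|^2\le C\|G\|_\e^2 .
\end{equation}
If $G^\e\to G$ in $L^2$ and $\|G^\e\|_\e$ is bounded, then $G\in H^1$. In $L^2(\varpi\,dxdz)$ we have $DG\to z\cdot\na G$ strongly and $DG^\e\rightharpoonup z\cdot\na G$ weakly. Furthermore,
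\[
\|G^\e\|_\e^2-\|G^\e-G\|_\e^2\to b\|\na G\|^2 .
\]
\end{lemma}

\begin{proof}
Estimate \eqref{nl} follows from Parseval's identity, \eqref{symb} and
\[
|1-e^{i\delta z\cdot\xi}|^2\le4\e(1+|z|^2)\min(|\xi|^2,\e^{-1}).
\]
Fatou's lemma gives $G\in H^1$, and then $DG\to z\cdot\na G$ by dominated convergence. The family $DG^\e$ is bounded and converges in the sense of distributions, so it converges weakly. The last assertion follows by expanding the square.
\end{proof}

We now use \eqref{w} to control the singular terms. For a divergence-free field $\varphi$, define
\[
I_\e(\varphi,G)=-\frac\alpha4\iint(D\varphi\cdot\na g)|DG|^2,\qquad I(\varphi,G)=\alpha b\int_\T\na G\odot\na G:\na\varphi .
\]

\begin{lemma}\label{sing}
Let $(f,v)$ be a weak solution. Almost everywhere, $fw/M_K$ is a gradient on $S^2$, and
\begin{gather}
Q=\Phi(K)+\e q,\qquad|q|^2\le C\av{|w|^2},\label{slice}\\
\e\av{w\otimes m}=3Q-2\alpha\big(K\av{m\otimes m}-\av{(m\cdot Km)m\otimes m}\big),\label{stress}\\
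\av{w\otimes m-m\otimes w}=-2\alpha[Q,L_\e Q].\label{torque}
\end{gather}
For a.e. $t$ and every smooth divergence-free $\varphi$,
\begin{equation}\label{force}
\frac\alpha\e\int_\T(Q:\na K)\cdot\varphi=\alpha\int_\T(q:\na K)\cdot\varphi=I_\e(\varphi,Q).
\end{equation}
Finally, $|I_\e(\varphi,G)|\le C\|\na\varphi\|_\infty\|G\|_\e^2$, and for $G^\e\to G$ as in Lemma \ref{nonlocal},
\begin{equation}\label{split}
I_\e(\varphi,G^\e)-I_\e(\varphi,G^\e-G)\to I(\varphi,G).
\end{equation}
\end{lemma}

\begin{proof}
Relation \eqref{w} says that $\na_m(f/M_K)=\e fw/M_K$. Since $|K|\le1$, the density $M_K$ is bounded above and below. The $L^1$ Poincar\'e inequality on $S^2$ therefore gives
\[
\int|f-M_K|\,dm\le C\e\av{|w|},
\]
which implies \eqref{slice}. To obtain \eqref{stress}, multiply \eqref{w} by $X_B$ and use $\dm X_B=\operatorname{tr}B-3m\cdot Bm$. Its skew part is \eqref{torque}.

The first equality in \eqref{force} holds because $\Phi(K):\na K$ is a gradient. For the second, write $\na K=\delta^{-1}\int\na g(z)Q(x-\delta z)\,dz$ and symmetrize under $(x,z)\mapsto(x-\delta z,-z)$. The left side of \eqref{force} becomes
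\[
\frac\alpha{2\e}\iint(D\varphi\cdot\na g)\,Q(x):Q(x-\delta z).
\]
Since $\na\cdot\varphi=0$, we have $\int D\varphi\cdot\na g\,dz=0$. So the product $Q(x):Q(x-\delta z)$ may be replaced by $-\frac\e2|DQ|^2$.

The bound for $I_\e$ follows from \eqref{nl}. By Lemma \ref{nonlocal}, the left side of \eqref{split} tends to $-\frac\alpha4\iint(\na\varphi\,z\cdot\na g)|z\cdot\na G|^2$. This equals $I(\varphi,G)$, because
\[
-\int z_jz_kz_l\,\p_ig\,dz=2b(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).\qedhere
\]
\end{proof}

The main estimate of this section is a second order bound on a time slice.

\begin{lemma}\label{small}
Let $d=2$. There is $\eta_0=\eta_0(\alpha,g)>0$ with the following property. Suppose that $|Q|\le1$, $K=g_\e*Q$, $Q=\Phi(K)+\e q$ and $\|Q\|_\e+\|q\|\le\Lambda$. Let $B_{2r}\subset\T$ be a disc with $\delta\le r$ and
\begin{equation}\label{sm}
\int_{B_{2r}}\big(|\na K|^2+\e^{-1}\rho(K)^2\big)dx\le\eta_0 .
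\end{equation}
Then for every $\zeta\in C_c^\infty(B_r;[0,1])$,
\[
\|\zeta L_\e Q\|+\|\zeta K\|_{H^2}\le C(\Lambda,\zeta).
\]
\end{lemma}

\begin{proof}
In this proof $c$ depends only on $\alpha$ and $g$, while $C$ may also depend on $\Lambda$ and $\zeta$. Put $U=\Phi(K)$, and let $Y=(K-U)/\e$ be the singular term. From $Q=U+\e q$ we get
\begin{equation}\label{GL}
L_\e Q=q-Y,\qquad L_\e U=g_\e*q-Y .
\end{equation}
We have $\|\na K\|\le C$ by \eqref{nl}, and $\delta|\na K|\le c$ since $|Q|\le1$. This Lipschitz bound and \eqref{sm} give $\rho(K)^4\le c\eta_0$ in $B_r$. For small $\eta_0$, Lemma \ref{equil} then yields $\rho(K)\le c\e|Y|$ in $B_r$.

Let $y=\|\zeta Y\|$, and let a prime denote evaluation at $x-\delta z$. Testing the second equation in \eqref{GL} with $\zeta^2Y$ gives
\[
y^2\le Cy-\frac12\iint g\,DU:D(\zeta^2Y),\qquad D(\zeta^2Y)=\zeta\zeta'DY+D\zeta\,(\zeta Y+\zeta'Y').
\]
Since $|DU|\le c|DK|$, the term containing $D\zeta$ contributes at most $Cy$. Where $\zeta\zeta'\ne0$, inequality \eqref{mono} gives
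\[
DU:DY\ge-c\big(|Y|+|Y'|+|DK|^2\big)|DK|^2 .
\]
With $J^2=\iint g(\zeta^2+\zeta'^2)|DK|^4$, we obtain $y^2\le Cy+cyJ+cJ^2$. Hence
\begin{equation}\label{y}
y\le C+cJ .
\end{equation}

Next, $|DK|^4\le|z|^4\int_0^1|\na K(x-\tau\delta z)|^4d\tau$, and $\zeta^2+\zeta'^2\le4\zeta(x-\tau\delta z)^2+C\e|z|^2$ for $\tau\in[0,1]$. Therefore
\[
J^2\le c\int\zeta^2|\na K|^4+C\e\int|\na K|^4\le c\int\zeta^2|\na K|^4+C .
\]
Applying the embedding $W^{1,1}(\R^2)\subset L^2(\R^2)$ to $\zeta|\na K|^2$ and using \eqref{sm}, we find
\begin{equation}\label{J}
J\le c\sqrt{\eta_0}\,\|\zeta\na^2K\|+C\le c\sqrt{\eta_0}\,\|\zeta\Delta K\|+C .
\end{equation}

The function $|\xi|^2\hat g/(1-\hat g)$ is the Fourier transform of a Schwartz function $\chi$, and $-\Delta K=\chi_\e*L_\e Q$, with $\chi_\e$ scaled like $g_\e$. The commutator of this convolution with $\zeta$ has norm at most $C\delta$ on $L^2$, and $\delta\|L_\e Q\|\le C$ by \eqref{nl}. The first equation in \eqref{GL} now gives
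\begin{equation}\label{lap}
\|\zeta\Delta K\|\le c\|\zeta L_\e Q\|+C\le cy+C .
\end{equation}
Combining \eqref{y}--\eqref{lap}, we have $y\le c\sqrt{\eta_0}\,y+C$. So $y\le C$ if $\eta_0$ is small, and the lemma follows from \eqref{GL} and \eqref{lap}.
\end{proof}

\section{Global existence}

In this section $\e$ is fixed. We need the following case of the solenoidal Lipschitz truncation of Breit--Diening--Schwarzacher \cite[Section 2]{BDS}. For $d=2$ we apply it to fields independent of $x_3$.

\begin{lemma}\label{trunc}
Let $\mathcal C$ be a space-time cylinder. Let $y_j$ be divergence-free and bounded in $L^\infty_tL^2_x(\mathcal C)$, with $y_j\rightharpoonup0$ in $L^2_tH^1_x(\mathcal C)$ and $y_j\to0$ in $L^2(\mathcal C)$. Suppose that $\p_ty_j=\na\cdot(G_j+G_j')$ against divergence-free test fields, where $G_j\rightharpoonup0$ in $L^2$ and $G_j'\to0$ in $L^{3/2}$. Let $\zeta\in C_c^\infty(\frac16\mathcal C;[0,1])$ be equal to $1$ on $\frac18\mathcal C$. Then there are sets $O_{j,l}$ such that, for every $G\in L^2(\mathcal C)$,
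\[
\lim_{l\to\infty}\limsup_{j\to\infty}\Big(|O_{j,l}|+\Big|\int_{\mathcal C\setminus O_{j,l}}\zeta\,(G_j+G):\na y_j\Big|\Big)=0 .
\]
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
\emph{Step 1. Approximation.} Add $\varrho\Delta f$ to \eqref{DO1}, and smooth $f_0$ by the heat semigroup of $\T\times S^2$ at time $\varrho$. This does not increase the entropy. Project \eqref{DO2} and $v_0$ onto finitely many divergence-free Fourier modes. We obtain a uniformly parabolic equation coupled to an ordinary differential equation. It has a local smooth solution with $f>0$ and $\int f\,dm=1$. Lemma \ref{energy} applies and bounds $v$, while all $x$-derivatives of $K$ are bounded because $|Q|\le1$. So the solution is global.

We first let the number of modes tend to infinity, and then let $\varrho\to0$. In both limits the following holds along subsequences, on bounded time intervals.
\begin{itemize}
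\item The densities $f$ and the fluxes $fw$ converge weakly in $L^1$, by the entropy and dissipation bounds.
\item The moments $\av\psi$, for smooth $\psi(m)$, converge weakly in $L^2(\T)$ uniformly in $t$. Hence $K$ converges uniformly, together with its $x$-derivatives.
\item The velocity converges weakly in $L^2_tH^1_x$, and strongly in $L^3_{t,x}$ by the Aubin--Lions lemma.
\end{itemize}
By \eqref{stress}, the only terms that do not obviously converge are products of moments with $\na v$. It thus suffices to prove that the moments converge strongly. The energy inequality then follows by lower semicontinuity, since $f\ln f$ and $|fw|^2/f$ are convex.

For fixed $\varrho>0$, Lemma \ref{energy} bounds the moments in $L^2_tH^1_x$, so they do converge strongly. This gives solutions $(f_j,v_j)$ with $\varrho_j\to0$ which satisfy the unprojected equation \eqref{DO2}. Let $(f,v)$ be their weak limit.

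\emph{Step 2. The equation for the defect.} Let $\mathcal H=H^{-4}(S^2)$, with inner product $((1-\Delta_m)^{-4}\cdot,\cdot)_{L^2}$. Probability densities are bounded in $H^{-2}(S^2)$. We denote weak limits by bars, and put
\[
\theta=\overline{\|f_j-f\|_{\mathcal H}^2},\qquad\vartheta=\overline{|\na v_j-\na v|\,\|f_j-f\|_{\mathcal H}} .
\]
The kinetic equation reads $(\p_t+v_j\cdot\na-\varrho_j\Delta)f_j=\mathcal A_jf_j$, where
\[
\mathcal A_j\phi=\e^{-1}\Delta_m\phi-\dm(\phi X_{B_j}),\qquad B_j=\na v_j+2\alpha\e^{-1}K_j .
\]
Define $\mathcal A$ and $B$ in the same way from $v$ and $K$. Expanding in spherical harmonics, we obtain
\begin{align*}
(\p_t+v_j\cdot\na-\varrho_j\Delta)\|f_j\|^2_{\mathcal H}&\le2(\mathcal A_jf_j,f_j)_{\mathcal H},\\
(\p_t+v\cdot\na)\|f\|^2_{\mathcal H}&=2(\overline{\mathcal A_jf_j},f)_{\mathcal H}.
\end{align*}
The second line uses the renormalization theorem of DiPerna--Lions \cite{DL}. Hence
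\[
(\p_t+v\cdot\na)\theta\le2\overline{(\mathcal A_jf_j,f_j-f)_{\mathcal H}},\qquad\theta(0)=0 .
\]
Now write $\mathcal A_jf_j=\mathcal Af+\mathcal A(f_j-f)-\dm(f_jX_{B_j-B})$. The first term does not contribute to the weak limit. For the second, the usual commutator estimate for a smooth vector field gives $(\mathcal A\phi,\phi)_{\mathcal H}\le C|B|\|\phi\|_{\mathcal H}^2$. The third has $\mathcal H$-norm at most $C|B_j-B|$. Thus
\begin{equation}\label{theta}
(\p_t+v\cdot\na)\theta\le C(1+|\na v|)\theta+C\vartheta .
\end{equation}

\emph{Step 3. Control of $\vartheta$.} Let $\sigma(\na v,f,K)$ be the stress in \eqref{DO2}, including $\nu\na v$, with $\av{w\otimes m}$ given by \eqref{stress}. We apply Lemma \ref{trunc} with
\[
y_j=v_j-v,\qquad G_j=\sigma(\na v_j,f_j,K_j)-\bar\sigma,\qquad G=\bar\sigma-\sigma(\na v,f,K).
\]
The tensor $G'_j$ collects the convective term and $\na\Delta^{-1}$ of the body force, minus their limits. It tends to zero in $L^{3/2}$ by Step 1. Since $\lambda\ge0$ and moments are continuous functionals on $\mathcal H$,
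\[
(G_j+G):\na y_j\ge\frac\nu2|\na y_j|^2-C(1+|\na v|)^2\|f_j-f\|^2_{\mathcal H}-C|K_j-K|^2 .
\]
It follows that
\[
\limsup_l\limsup_j\int_{\mathcal C\setminus O_{j,l}}\zeta|\na y_j|^2\le C\int\zeta(1+|\na v|)^2\theta .
\]
The sets $O_{j,l}$ contribute at most $C|O_{j,l}|^{1/2}$ to $\int\zeta|\na y_j|\|f_j-f\|_{\mathcal H}$. By the Cauchy--Schwarz inequality,
\[
\int\zeta\vartheta\le C\Big(\int\zeta(1+|\na v|)^2\theta\Big)^{1/2}\Big(\int\zeta\theta\Big)^{1/2},
\]
with $C$ independent of $\mathcal C$. Shrinking $\mathcal C$ to a Lebesgue point gives $\vartheta\le C(1+|\na v|)\theta$ a.e.

Insert this into \eqref{theta} and renormalize as in \cite{DL}. For every $\eta>0$,
\[
\int_\T\ln(1+\theta(t)/\eta)\,dx\le C\int_0^t\int_\T(1+|\na v|)\,dxd\tau .
\]
Letting $\eta\to0$, we find $\theta=0$. So the moments converge strongly, and the proof is complete.
\end{proof}

\section{Convergence of the Doi--Onsager system}

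We first identify the limit in both dimensions, allowing for a defect in the Ericksen stress.

\begin{prop}\label{P}
Let $d\in\{2,3\}$, and let $(f^\e,v^\e)$ be weak solutions with $E_\e(0)\to E_0<\infty$. Along a subsequence, \eqref{conv} holds for every $T$. The limit $(v,P)$ has the regularity of Definition \ref{d2}, satisfies \eqref{EL3}, and attains the weak limits of the data. There is a bounded function $\mathfrak d(t)\ge0$ such that
\begin{equation}\label{EId}
E(t)+\mathfrak d(t)+\int_0^t\mathcal D\,d\tau\le E_0\quad\text{for a.e. }t .
\end{equation}
For every smooth divergence-free $\varphi$ and every $t$,
\begin{equation}\label{mom}
\Big[\int_\T v\cdot\varphi\Big]_0^t=\int_0^t\!\int_\T\Big(v\cdot\p_t\varphi+\big(v\otimes v-\sigma^L+\tfrac k2\na P\odot\na P\big):\na\varphi\Big)+\mathcal R_t(\varphi),
\end{equation}
where $|\mathcal R_t(\varphi)|\le C\int_0^t\|\na\varphi\|_\infty\mathfrak d\,d\tau$.
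\end{prop}

\begin{proof}
\emph{Step 1. Compactness.} Testing \eqref{DO1} with $m\otimes m$ shows that $\p_tQ^\e$ is bounded in $L^2(0,T;H^{-1})$. By \eqref{EI} and \eqref{symb}, the modes $|\xi|>R$ contribute at most $C(R^{-2}+\e)$ to $\|Q^\e(t)\|^2$. Along a subsequence, therefore, $Q^\e$ and $K^\e$ converge in $C([0,T];L^2)$ to some $Q\in L^\infty_tH^1_x$.

By \eqref{coer}, $Q=s(P-\frac13I)$ with $P=u\otimes u$. By \eqref{rel} and Pinsker's inequality, $f^\e\to h_P$ as in \eqref{conv}.

Lemma \ref{sing} and \eqref{EI} bound $\p_tv^\e$ in $L^2(0,T;H^{-3})$, modulo gradients. So $v^\e\to v$ strongly in $L^2_{t,x}$, weakly in $L^2_tH^1_x$, and weakly in $L^2(\T)$ uniformly in $t$.

\emph{Step 2. The flux.} In Steps 2 and 3, brackets denote averages with respect to $h=h_P$. In $L^2(S^2\times\T\times(0,T))$ we have $\sqrt{f^\e}\to\sqrt h$ strongly and, along a subsequence, $\sqrt{f^\e}w^\e\rightharpoonup\sqrt h\,\bar w$ for some tangent field $\bar w$. It follows that $f^\e w^\e\rightharpoonup h\bar w$ and $f^\e w^\e/M_{K^\e}\rightharpoonup\bar w$ in $L^1$. By Lemma \ref{sing}, $\bar w$ is a gradient on $S^2$ for a.e. $(x,t)$.

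Passing to the limit in \eqref{DO1} gives, for smooth $\psi(m)$,
\begin{equation}\label{limkin}
(\p_t+v\cdot\na)\av\psi=\av{(X_A+\Omega m-\bar w)\cdot\na_m\psi}.
\end{equation}
The choice $\psi=m\otimes m$ shows that $\dot P\in L^2$. Hence $\p_tP\in L^2_tL^{3/2}_x$, and the chain rule applies to the left side of \eqref{limkin}.

Fix a point where \eqref{limkin} holds for all $\psi$. Choose $u$ with $P=u\otimes u$, and define $N\perp u$ by $\mathring P=N\otimes u+u\otimes N$. For every skew matrix $\Omega'$, an integration by parts gives
\begin{equation}\label{rot}
\av{\Omega'm\cdot\na_m\psi}=\int\psi\,h_{u,\Omega'u}\,dm=\av{\na_m\psi_{\Omega'u}\cdot\na_m\psi}.
\end{equation}
Thus \eqref{limkin} becomes $\av{\na_m\psi_N\cdot\na_m\psi}=\av{(X_A-\bar w)\cdot\na_m\psi}$. Both $\bar w$ and $X_A=\frac12\na_m(m\cdot Am)$ are gradients, so
\begin{equation}\label{wbar}
\bar w=X_A-\na_m\psi_N .
\end{equation}

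\emph{Step 3. The Leslie stress and the director equation.} Invariance under rotations about $u$ gives $\av{\na_m\psi_a\cdot\na_m\psi_{a'}}=\gamma_1a\cdot a'$. For symmetric $A'$ we have
\[
\av{\na_m\psi_a\cdot X_{A'}}=\frac12\int(m\cdot A'm)h_{u,a}\,dm=s\,a\cdot A'u .
\]
Together with \eqref{rot} and \eqref{wbar}, these identities yield
\begin{align}
\av{\bar w\otimes m}:(A'+\Omega')&=\av{X_A\cdot X_{A'}}+\gamma_2N\cdot A'u-(\gamma_1N+\gamma_2Au)\cdot\Omega'u,\label{Les}\\
\av{|\bar w|^2}&=\av{|X_A|^2}+2\gamma_2N\cdot Au+\gamma_1|N|^2.\label{dis}
\end{align}
For traceless symmetric $A$ and $A'$, the moments of $h$ satisfy
\begin{align*}
\av{Am\cdot A'm}&=s\,Au\cdot A'u+\tfrac{1-s}3A:A',\\
\av{(m\cdot Am)(m\cdot A'm)}&=s_4(u\cdot Au)(u\cdot A'u)+\tfrac47(s-s_4)Au\cdot A'u\\
&\quad+2\big(\tfrac1{15}-\tfrac{2s}{21}+\tfrac{s_4}{35}\big)A:A' .
\end{align*}
Comparing with \eqref{coef}, we see that the weak limit $2\nu A+\lambda\av{(m\cdot Am)m\otimes m}+\av{\bar w\otimes m}$ of the stress equals $\sigma^L$ up to a multiple of $I$. We also see that
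\begin{equation}\label{D3}
\mathcal D=\int_\T\big(\nu|\na v|^2+\lambda\av{(m\cdot Am)^2}+\av{|\bar w|^2}\big)dx .
\end{equation}
After integration in time, each of these three terms is at most the lower limit of the corresponding term of $\mathcal D_\e$.

By \eqref{Les}, the left side of \eqref{torque} converges weakly to $[P,\gamma_1\mathring P+\gamma_2A]$. For a scalar test function $\phi$, the identity $[DQ^\e,DQ^\e]=0$ and Lemma \ref{nonlocal} give, for every $t$,
\[
\int\phi\,[Q^\e,L_\e Q^\e]=\frac12\iint g\,D\phi\,[Q^\e(x-\delta z),DQ^\e]\to b\int\p_i\phi\,[Q,\p_iQ].
\]
These integrals are bounded uniformly in $t$. Since $k=2\alpha bs^2$, this proves \eqref{EL3}.

\emph{Step 4. The defect.} Put
\[
\mathfrak d_\e(t)=\frac12\|v^\e-v\|^2+\frac1\e\int_\T(F(f^\e)-F_0)\,dx+\frac\alpha2\|Q^\e-Q\|_\e^2\ge0,
\]
and let $\mathfrak d$ be a weak-$*$ limit of $\mathfrak d_\e$ in $L^\infty$. By Lemma \ref{nonlocal}, $E_\e-\mathfrak d_\e\to E$ boundedly for a.e. $t$. So \eqref{EId} follows from \eqref{EI} and \eqref{D3}. By \eqref{force}, equation \eqref{DO2} converges to \eqref{mom}, with
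\begin{equation}\label{R}
\mathcal R_t(\varphi)=\lim_{\e\to0}\int_0^t\big(I_\e(\varphi,Q^\e)-I(\varphi,Q)\big)d\tau=\lim_{\e\to0}\int_0^tI_\e(\varphi,Q^\e-Q)\,d\tau .
\end{equation}
Here we used \eqref{split}. The bound for $\mathcal R_t$ follows from Lemma \ref{sing}.
\end{proof}

We can now treat the two-dimensional case.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
By Proposition \ref{P}, it remains to show that $\mathcal R_t=0$. Let $q^\e$ be as in \eqref{slice}. We claim that, for a.e. time $\tau$ and along any subsequence on which $\|q^\e(\tau)\|\le\Lambda$,
\begin{equation}\label{claim}
I_\e(\varphi,Q^\e(\tau))\to I(\varphi,Q(\tau)).
\end{equation}
This suffices. Indeed, the first integrand in \eqref{R} is uniformly bounded, and the set of times where $\|q^\e\|>\Lambda$ has measure at most $C\Lambda^{-2}$. We may then use dominated convergence and let $\Lambda\to\infty$.

We prove \eqref{claim}, omitting $\tau$ and passing freely to further subsequences. By \eqref{EI}, \eqref{coer} and \eqref{nl}, the functions $|\na K^\e|^2+\e^{-1}\rho(K^\e)^2$ are bounded in $L^1$. They converge to a measure. Let $\mathcal Z$ be the finite set of its atoms of mass at least $\eta_0$. Put
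\[
G^\e=Q^\e-Q,\qquad\Sigma_\e=-\frac\alpha4\int\na g(z)\otimes z\,|DG^\e|^2dz .
\]
By \eqref{nl}, $\Sigma_\e$ is bounded in $L^1$, so it converges to a matrix-valued measure $\Sigma$. Moreover,
\[
I_\e(\varphi,G^\e)=\int\Sigma_\e:\na\varphi+O(\delta).
\]

Every point outside $\mathcal Z$ is the centre of a disc on which \eqref{sm} holds for small $\e$. Let $\zeta$ be as in Lemma \ref{small}. Then $\zeta K^\e\to\zeta Q$ in $H^1$. Since $G^\e=K^\e-Q+\e L_\e Q^\e$, \eqref{symb} gives
\[
\|\zeta G^\e\|_\e\le C\|\zeta(K^\e-Q)\|_{H^1}+C\delta\|\zeta L_\e Q^\e\|\to0 .
\]
We have $\zeta DG^\e=D(\zeta G^\e)-G^\e(x-\delta z)D\zeta$ and $G^\e\to0$ in $L^2$. So \eqref{nl} shows that $\zeta^2\Sigma_\e\to0$ in $L^1$. Thus $\Sigma=\sum_{x\in\mathcal Z}\Sigma_x\delta_x$. By \eqref{split}, for every smooth divergence-free $\varphi$,
\begin{equation}\label{atoms}
\lim I_\e(\varphi,Q^\e)=I(\varphi,Q)+\sum_{x\in\mathcal Z}\Sigma_x:\na\varphi(x).
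\end{equation}
On the other hand, \eqref{force} gives $|I_\e(\varphi,Q^\e)|\le C\Lambda\|\varphi\|_\infty$.

Fix $x\in\mathcal Z$ and a traceless $2\times2$ matrix $B$. Choose a divergence-free $\varphi_1\in C_c^\infty(\R^2;\R^2)$ with $\na\varphi_1(0)=B$, and use $\varphi_r=r\varphi_1((\cdot-x)/r)$ in \eqref{atoms}. As $r\to0$, the left side is $O(r)$, and $I(\varphi_r,Q)\to0$ because $Q\in H^1$. Hence $\Sigma_x:B=0$. The sum in \eqref{atoms} therefore vanishes, which proves \eqref{claim}.
\end{proof}

For Theorem \ref{T3} we rewrite the limit system. On symmetric matrices, $\Pi_P=[P,[P,\cdot\,]]$ is the orthogonal projection onto the tangent space $\{a\otimes u+u\otimes a:a\perp u\}$. Define
\begin{gather*}
H=\frac1k(\gamma_1\mathring P-s\Pi_PA),\qquad S_P\na v=[\Omega,P]+\frac s{\gamma_1}\Pi_PA,\qquad\Gamma=[\p_iP,[P,\p_iP]],\\
a_P(A,A')=2\nu A:A'+\lambda\av{(m\cdot Am)(m\cdot A'm)}+\av{X_A\cdot X_{A'}}-\frac{s^2}{2\gamma_1}\Pi_PA:\Pi_PA',
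\end{gather*}
where the averages are taken with respect to $h_P$.

The matrices $H$ and $\dot P$ are tangent, while $\Pi_P\Gamma=0$. Since $\p_iP=[P,[P,\p_iP]]$, equation \eqref{EL3} gives the second identity below, in the sense of distributions:
\begin{equation}\label{form1}
\dot P=S_P\na v+\frac k{\gamma_1}H,\qquad\Delta P=H+\Gamma .
\end{equation}
For a divergence-free $\varphi$ with symmetric gradient $A_\varphi$, formulas \eqref{Les}--\eqref{D3} become
\begin{equation}\label{form2}
\sigma^L:\na\varphi=a_P(A,A_\varphi)-\frac k2H:S_P\na\varphi,\qquad\mathcal D=\int_\T\Big(a_P(A,A)+\frac{k^2}{2\gamma_1}|H|^2\Big)dx .
\end{equation}
The right side of \eqref{dis} is nonnegative for every $N\perp u$. Minimizing it in $N$, we get $a_P(A,A)\ge2\nu|A|^2$.

\begin{lemma}\label{WS}
Under the assumptions of Theorem \ref{T3}, every limit in Proposition \ref{P} satisfies $(v,P)=(\tilde v,\tilde P)$ and $\mathfrak d=0$ a.e. on $(0,T^*)$.
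\end{lemma}

\begin{proof}
Fix $T<T^*$. Tildes denote quantities of the smooth solution, and constants may depend on that solution. Put $\tilde P^\bullet=\p_t\tilde P+\tilde v\cdot\na\tilde P$, $W=v-\tilde v$, $G=P-\tilde P$ and
\[
\mathcal E=\frac12\|W\|^2+\frac k4\|\na G\|^2+\mathfrak d=E+\mathfrak d+\tilde E-\int v\cdot\tilde v-\frac k2\int\na P:\na\tilde P .
\]
By \eqref{form1},
\begin{align*}
\frac d{dt}\int\na P:\na\tilde P={}&-\int\dot P:(\tilde H+\tilde\Gamma)-\int(H+\Gamma):\tilde P^\bullet\\
&+\int(v\cdot\na P):\Delta\tilde P-\int\na P:\na(\tilde v\cdot\na\tilde P).
\end{align*}
We combine this with \eqref{EId}, the energy equality of the smooth solution, \eqref{mom} with $\varphi=\tilde v$, and the smooth momentum equation tested with $v$. Using \eqref{data}, \eqref{form1} and \eqref{form2}, we obtain for a.e. $t<T$
\[
\mathcal E(t)\le\int_0^t(J_1+\dots+J_5)\,d\tau+C\int_0^t\mathfrak d\,d\tau,
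\]
where
\begin{align*}
J_1={}&-\int a_P(A_W,A_W)-\int(a_P-a_{\tilde P})(\tilde A,A_W),\\
J_2={}&-\frac{k^2}{2\gamma_1}\|H-\tilde H\|^2+\frac k2\int\tilde H:(S_P-S_{\tilde P})\na W\\
&-\frac k2\int(H-\tilde H):(S_P-S_{\tilde P})\na\tilde v,\\
J_3={}&\frac k2\int(\dot P:\tilde\Gamma+\Gamma:\tilde P^\bullet),\qquad J_4=-\int(W\cdot\na\tilde v)\cdot W,\\
J_5={}&-\frac k2\int\Big(\na P\odot\na P:\na\tilde v+\na\tilde P\odot\na\tilde P:\na v\\
&\qquad\qquad+(v\cdot\na P):\Delta\tilde P-\na P:\na(\tilde v\cdot\na\tilde P)\Big).
\end{align*}
Substituting $P=\tilde P+G$ and integrating by parts gives
\[
J_5=-\frac k2\int\big(\na G\odot\na G:\na\tilde v+(W\cdot\na G):\Delta\tilde P\big).
\]
Since $\dot P$ and $\tilde P^\bullet$ are tangent while $\Gamma$ and $\tilde\Gamma$ are normal,
\[
\dot P:\tilde\Gamma+\Gamma:\tilde P^\bullet=(\dot P-\tilde P^\bullet):(\Pi_P-\Pi_{\tilde P})\tilde\Gamma+\tilde P^\bullet:(\Pi_P-\Pi_{\tilde P})(\tilde\Gamma-\Gamma).
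\]
The function $G$ is bounded, and $a_P$, $S_P$, $\Pi_P$ are Lipschitz in $P$. Moreover,
\[
|\dot P-\tilde P^\bullet|\le C(|\na W|+|H-\tilde H|+|G|),\qquad|\Gamma-\tilde\Gamma|\le C(|G|+|\na G|+|\na G|^2).
\]
Finally, $\p_tG+v\cdot\na G=\dot P-\tilde P^\bullet-W\cdot\na\tilde P$ and $G(0)=0$. Altogether,
\begin{align*}
\sum_iJ_i+\frac d{dt}\|G\|^2\le{}&-\nu\|\na W\|^2-\frac{k^2}{2\gamma_1}\|H-\tilde H\|^2\\
&+C\|G\|\big(\|\na W\|+\|H-\tilde H\|\big)+C(\mathcal E+\|G\|^2).
\end{align*}
The inequalities of Young and Gronwall now give $\mathcal E+\|G\|^2=0$.
\end{proof}

It remains to compare the two energy laws.

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By Proposition \ref{P} and Lemma \ref{WS}, every subsequence has a further subsequence converging to $(\tilde v,\tilde P)$ on $[0,T^*)$. So the whole family converges.

Let $t_\e\to t<T^*$ be times at which \eqref{EI} holds. By Step 1 of Proposition \ref{P}, $v^\e(t_\e)\rightharpoonup\tilde v(t)$ and $Q^\e(t_\e)\to\tilde Q(t)$ in $L^2$. Lemma \ref{nonlocal} then gives
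\[
\mathfrak d_\e(t_\e)=E_\e(t_\e)-\tilde E(t)+o(1).
\]
By \eqref{EI}, the lower semicontinuity in \eqref{D3}, and the energy equality of the smooth solution,
\[
\limsup E_\e(t_\e)\le\tilde E(0)-\int_0^t\tilde{\mathcal D}\,d\tau=\tilde E(t).
\]
Hence $\mathfrak d_\e\to0$ in $L^\infty(0,T)$ for every $T<T^*$. With \eqref{nl}, this gives $v^\e\to\tilde v$ in $L^\infty_tL^2_x$ and $K^\e\to\tilde Q$ in $L^\infty_tH^1_x$.

In particular, along any sequence $\e\to0$ we have $E_\e(t)\to\tilde E(t)$ for a.e. $t<T^*$. Then \eqref{EI} yields
\[
\limsup\int_0^t\mathcal D_\e\,d\tau\le\int_0^t\tilde{\mathcal D}\,d\tau .
\]
Each of the three terms in \eqref{D3} is lower semicontinuous, so each of them converges. Therefore $\na v^\e\to\na\tilde v$ strongly in $L^2(\T\times(0,T))$.
\end{proof}

\end{document}
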